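\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qst}[thm]{Question}
\theoremstyle{plain}
\newcommand{\restatedname}{}
\newtheorem*{restatedinner}{\restatedname}
\newenvironment{restated}[2]{\renewcommand{\restatedname}{#1 \ref{#2}}\begin{restatedinner}}{\end{restatedinner}}

\newcommand{\HOD}{\textnormal{HOD}}
\newcommand{\OD}{\textnormal{OD}}
\newcommand{\Ord}{\textnormal{Ord}}
\newcommand{\Col}{\textnormal{Col}}
\newcommand{\ZF}{\textnormal{ZF}}
\newcommand{\ZFC}{\textnormal{ZFC}}
\newcommand{\AD}{\textnormal{AD}}
\newcommand{\DC}{\textnormal{DC}}
\newcommand{\HPC}{\textnormal{HPC}}
\newcommand{\HC}{\textnormal{HC}}
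\newcommand{\cf}{\operatorname{cf}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{Regular cardinals in minimal Nairian models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Assuming HOD pair capturing, we show that every uncountable regular cardinal of a minimal Nairian model is measurable. Goldberg--Sargsyan \cite{GS} proved this for the cardinals \(\Theta(V_\alpha)\). Their argument does not reach the interval between \(\Theta(V_\alpha)\) and \(\Theta(V_{\alpha+1})\) when \(\alpha>\omega\) has countable cofinality, and the size of this interval was left open. We prove that regular cardinals are cofinal in it, and that the \(\omega\)-club filter on each of them is a normal measure. As a further application, we remove the exceptional case from the Goldberg--Sargsyan filter extension theorem.
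\end{abstract}

\section{Introduction}
Below \(\Theta\), determinacy erases the difference between regularity and measurability: Steel and Woodin showed that under \(\AD^+\), every uncountable regular cardinal less than \(\Theta\) is measurable. Can a model of determinacy have this property at all of its regular cardinals, when these form a proper class? The natural candidates are the \textit{Nairian models} of Blue--Larson--Sargsyan \cite{BLS1,BLS2}. Goldberg--Sargsyan \cite{GS} found a proper class of measurable cardinals in these models by applying the Ultrapower Axiom inside the models \(\HOD_s\). We show that in a minimal Nairian model, the remaining regular cardinals are measurable as well.

We work in the theory
\[\ZF+\AD_{\R}+\Theta\text{ is regular}+V=L(P(\R))+\HPC\]
where \(\HPC\) is Steel's HOD pair capturing hypothesis \cite{SteelBook}. This theory proves \(\AD^+\) and \(\DC\). We write \(|X|\leq^*|Y|\) if \(X\) is empty or a surjective image of \(Y\). Let \(\Theta(X)\) be the supremum of the ordinals \(\alpha\) with \(|\alpha|\leq^*|X|\), and let \(\aleph(X)\) be the supremum of the ordinals that inject into \(X\). For \(\xi<\Theta\), set
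\[I_\xi=\bigcup_{\beta<\xi}\beta^\omega,\qquad N=\HOD_{I_\xi}\cap V_\xi,\qquad \mathcal H=\HOD\cap V_\xi\]

\textit{Throughout the paper, \(\xi<\Theta\) is strongly inaccessible in \(\HOD_{I_\xi}\), and \(N\) is a minimal Nairian model in the sense of \cite[Definition 1.1]{BLS2}.} Apart from results quoted from \cite{BLS1,BLS2,GS}, we use two properties of \(\xi\):
\begin{enumerate}[(M1)]
    \item No inaccessible cardinal of \(\mathcal H\) is a limit of strong cardinals of \(\mathcal H\).
    \item \(\xi\) is a limit of Woodin cardinals of \(\HOD\).
\end{enumerate}
The first is a clause of the definition just cited. The second is a clause of the definition of minimality in \cite{MS}, and we take it to be part of ours. It is automatic if the least Solovay cardinal above \(\Theta^N\) is a limit of Woodin cardinals of \(\HOD\), as it is in the models obtained from a Woodin limit of Woodin cardinals \cite{BLS1}.

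The main measurability theorem of \cite{GS} is a dichotomy for regular cardinals \(\eta\) satisfying two hypotheses, one of which is that \(\Theta(\beta^\omega)\leq\eta\) for all \(\beta<\eta\) \cite[Theorem 3.23]{GS}. Its consequence for \(N\) is that \(\Theta(V_\alpha)\) is measurable for each infinite \(\alpha\) \cite[Theorem 3.27]{GS}. We obtain the conclusion with no hypothesis on the cardinal.
\begin{restated}{Theorem}{thm:main}
    In \(N\), every uncountable regular cardinal is measurable.
\end{restated}

The new cases arise as follows. If \(\alpha\) is infinite and \(\cf(\alpha)\neq\omega\), then \(\Theta(V_{\alpha+1})=\Theta(V_\alpha)^+\) in \(N\). Suppose instead that \(\alpha>\omega\) has countable cofinality, and let \(\lambda=\sup_{\beta<\alpha}\Theta(V_\beta)\). Then in \(N\),
\[\Theta(V_\alpha)=\lambda^+,\qquad \Theta(V_{\alpha+1})=\Theta(\lambda^\omega)\]
The hypothesis of the dichotomy fails at every cardinal strictly between \(\lambda\) and \(\Theta(\lambda^\omega)\), and the value of \(\Theta(\lambda^\omega)\) is left open in \cite{GS}. We show that this interval resembles the interval from \(\omega\) to \(\Theta\), with \(\lambda^\omega\) in the role of the reals.
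\begin{restated}{Theorem}{thm:club}
    In \(N\), if \(\delta\) is regular and \(\lambda<\delta<\Theta(\lambda^\omega)\), then the \(\omega\)-club filter on \(\delta\) is a normal measure.
\end{restated}
\begin{restated}{Theorem}{thm:size}
    In \(N\), \(\Theta(\lambda^\omega)\) is a limit of measurable cardinals, and \(|P(\gamma)|\leq^*|\lambda^\omega|\) for all \(\gamma<\Theta(\lambda^\omega)\).
\end{restated}
In particular, Theorem \ref{thm:main} applies to a proper class of cardinals that are not of the form \(\Theta(V_\beta)\). Moreover, the choiceless GCH equation \(\Theta(V_{\beta+1})=\Theta(V_\beta)^+\) fails at exactly those infinite \(\beta\) that have countable cofinality.
\begin{restated}{Corollary}{cor:consistency}
    Relative to a Woodin limit of Woodin cardinals, it is consistent with \(\ZF+\DC+\AD\) that the uncountable regular cardinals form a proper class and are all measurable.
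\end{restated}

The cardinals \(\Theta(\lambda^\omega)\) are also the ones excluded from the filter extension theorem \cite[Theorem 4.15]{GS}. Our analysis supplies the missing case.
\begin{restated}{Theorem}{thm:filters}
    In \(N\), if \(\beta\) is infinite and \(\delta=\Theta(V_\beta)\), then any \(\delta\)-complete filter on an ordinal is contained in a \(\delta\)-complete ultrafilter.
\end{restated}

The idea of the proofs is to restrict a problem about \(\lambda^\omega\) to \(\sigma^\omega\), where \(\sigma\) is a countable subset of \(\lambda\). There it becomes a problem about the reals, which determinacy solves. A uniformization theorem lets us choose a solution inside \(N\), given an enumeration of \(\sigma\). We then combine the chosen solutions using Baire category and the supercompactness measure on \(P_{\omega_1}(\lambda)\). A category argument of this kind has only \(\lambda\) many conditions, so it is harmless to regular cardinals above \(\lambda\).

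\paragraph{Historical notes.}
As recounted in \cite{GS}, Blue and Sargsyan observed that the measurability of all regular cardinals would follow from a directed system analysis of \(\HOD_s\). We do not carry out that analysis, and we do not prove Sargsyan's quasi-club conjecture. Goldberg--Sargsyan obtain the conclusion of Theorem \ref{thm:main} from an anti-inner model hypothesis whose consistency with their setting is unknown \cite[Proposition 3.18]{GS}. Blue--Larson--Sargsyan show that the \(\omega\)-club filter on a regular cardinal of \(N\) measures the sets in \(\HOD\) \cite[Section 3]{BLS2}.

The closest precedent for our uniformization theorem is the work of Mohammadpour--Sargsyan \cite{MS}. They prove uniformization theorems in minimal Nairian models for measures on \(P_{\omega_1}(\kappa^\omega)\), and use them to get \L o\'s's theorem for generic ultrapowers arising from \(\Col(\omega,\kappa^\omega)\). Theorem \ref{thm:unif} is a statement of the same kind, and we claim no priority for the principle. We prove directly the form we need, in which the generic object enumerates ordinals; collapsing \(\lambda^\omega\) would collapse the cardinals we want to study.

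The combination of category with supercompactness measures goes back to Kechris--Woodin \cite{KW}. The capturing argument in Section \ref{sec:terms} is a version of those in \cite{Sargsyan,GMS}, and Lemma \ref{lma:split} follows the pattern of Schindler's almost linear iterations \cite{Schindler}. Theorem \ref{thm:size} parallels Woodin's theorems on \(L(V_{\lambda+1})\) under \(I_0\) \cite{WoodinSEM}.

\section{Uniformization from a countable set of ordinals}\label{sec:unif}
In this section \(\lambda<\xi\) is any limit of strong cardinals of \(\mathcal H\). We identify \(\R\) with \(\omega^\omega\).

Under \(\AD_\R\), the sets \(\{a\in P_{\omega_1}(\R):a\text{ is closed under }f\}\), for \(f:\R^{<\omega}\to\R\), generate a normal fine measure \cite{Solovay}. Its image under a surjection from \(\R\) onto \(\lambda\) is a normal fine measure \(\mu\) on \(P_{\omega_1}(\lambda)\). This is the only such measure \cite{WoodinUnique}, so \(\mu\) is \(\OD\) and \(\mu\cap N\in N\).

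\begin{thm}\label{thm:unif}
    Suppose \(B\subseteq\lambda^\omega\times\R\) belongs to \(N\). Then there is a function \(F:\lambda^\omega\to\R\) in \(N\) such that for \(\mu\)-almost all \(\sigma\), every \(g\in\dom(B)\) with \(\ran(g)=\sigma\) satisfies \((g,F(g))\in B\).
\end{thm}
To prove this, we attach to almost every \(\sigma\) a countable hod mouse that is definable from \(\sigma\) and one fixed parameter. A generic extension of an iterate of this mouse will contain the required real.

\subsection{Hod pair preliminaries}
We use Steel's analysis of \(\HOD\) \cite{SteelBook,SteelSuslin}; see also \cite{JSS}. Under our hypotheses, \(\HOD\cap V_\Theta\) is the universe of a least branch hod premouse \(H\). The successor members of the Solovay sequence are cutpoint Woodin cardinals of \(H\), and they are cofinal in \(\Theta\). If \(\theta\) is one of them, then \(H|\theta\) is the direct limit of the countable iterates of some hod pair \((P,\Sigma)\). Here and below, \textit{iterate} means nondropping iterate. As usual, Woodin cardinals of a hod mouse are witnessed by its extender sequence.

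Given such a pair with \(\theta>\xi\), let \(\mathcal I\) be the set of its countable iterates. For \(R\in\mathcal I\), let \(\Sigma_R\) be the tail strategy and \(\pi_{R,\infty}:R\to H|\theta\) the direct limit map. If \(x\in\ran(\pi_{R,\infty})\), its preimage is \(x_R\). Any countable subset of \(H|\theta\) lies in the range of some \(\pi_{R,\infty}\). Each \(R\in\mathcal I\) is a passive model of \(\ZFC\).

The following facts are from \cite{SteelBook,SiskindSteel}.
\begin{enumerate}[(H1)]
    \item \textit{Comparison.} The mouse order is a prewellorder. Any two mouse equivalent pairs have a common iterate, reached from each by one normal tree. Tail strategies and the iteration maps \(\pi_{R,S}\) do not depend on the iteration used.
    \item \textit{Coherence.} If \(\mathcal T_0{}^\frown\mathcal T_1\) is a normal tree by \(\Sigma_R\), and \(\mathcal T_1\) is a normal tree on the last model \(S\in\mathcal I\) of \(\mathcal T_0\), then \(\mathcal T_1\) is by \(\Sigma_S\). An iteration of \(R\) above a cardinal \(\nu\) does not change the strategy \(\Sigma_{R|\nu}\).
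    \item \textit{Pullback consistency.} If \(\pi:R\to S\) is an iteration map and \(\nu\) is a cardinal of \(R\), then \(\Sigma_{R|\nu}\) is the pullback of \(\Sigma_{S|\pi(\nu)}\) under \(\pi\restriction(R|\nu)\).
    \item \textit{Generic interpretability} \cite[Theorem 11.1.1]{SteelBook}. If \(\nu\) lies below a Woodin cardinal of \(P\), there is a \(\Col(\omega,\nu)\)-name \(\tau\in P\) with the following property. Whenever \(\pi:P\to R\) is an iteration map and \(G\subseteq\Col(\omega,\pi(\nu))\) is \(R\)-generic, \(\pi(\tau)^G\) is the restriction of \(\Sigma_{R|\pi(\nu)}\) to \(\HC^{R[G]}\).
\end{enumerate}

\begin{lma}\label{lma:strategy}
    Suppose \(R\in\mathcal I\) and \(\nu\in\ran(\pi_{R,\infty})\) is a cardinal of \(H\). Then \(R|\nu_R\) and \(\Sigma_{R|\nu_R}\) are ordinal definable from \(X=\ran(\pi_{R,\infty})\cap H|\nu\).
    \begin{proof}
        The premouse \(R|\nu_R\) is the transitive collapse of \(X\). The mouse equivalence class of \((P,\Sigma)\) is \(\OD\) by (H1). Suppose \((Q,\Lambda)\) is in this class, \(\nu\in\ran(\pi_{Q,\infty})\), and \(\ran(\pi_{Q,\infty})\cap H|\nu=X\). It is enough to see that \(\Lambda_{Q|\nu_Q}=\Sigma_{R|\nu_R}\).

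        Let \(W\) be a common iterate of the two pairs. The maps \(\pi_{Q,W}\) and \(\pi_{R,W}\) agree on \(Q|\nu_Q=R|\nu_R\), because composing either one with \(\pi_{W,\infty}\) inverts the collapse of \(X\). Now apply (H3).
    \end{proof}
\end{lma}

\subsection{Iterates generated below \texorpdfstring{\(\lambda\)}{lambda}}
Fix \((P,\Sigma)\) as above with \(\lambda\in\ran(\pi_{P,\infty})\). For \(R\in\mathcal I\), let \(\sigma_R=\pi_{R,\infty}[\lambda_R]\).

A cardinal that is strong in \(H|\lambda\) is strong in \(\mathcal H\), since \(\lambda\) is a limit of strong cardinals. So (M1) and elementarity give the following for each \(R\in\mathcal I\): the cardinal \(\lambda_R\) is singular in \(R\), and \(R|\lambda_R\) has no inaccessible limit of strong cardinals.

\begin{defn}
    An iterate \(S\) of \(R\) is \textit{\(\lambda\)-generated over \(R\)} if each element of \(S\) has the form \(\pi_{R,S}(f)(a)\) with \(f\in R\) and \(a\in[\lambda_S]^{<\omega}\).
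\end{defn}
This relation is transitive. Also, a direct limit of iterates that are \(\lambda\)-generated over \(R\) is \(\lambda\)-generated over \(R\).

\begin{lma}\label{lma:split}
    Suppose \(R\in\mathcal I\) and \(W\) is an iterate of \(R\) via a countable normal tree \(\mathcal T\). Then there is an iterate \(S\) of \(R\), \(\lambda\)-generated over \(R\), such that \(\sigma_S=\sigma_W\).
    \begin{proof}
        Write \(M_\gamma\) and \(E_\gamma\) for the models and extenders of \(\mathcal T\), and \(b\) for its main branch. Let \(\ell(E)\) be the image of \(\crit(E)\) under the ultrapower embedding of \(E\). (For an extender of plus type, we use the underlying extender on the sequence.) Thus the tree predecessor of \(\gamma+1\) is the least \(\gamma'\) with \(\crit(E_\gamma)<\ell(E_{\gamma'})\).

        Let \(\beta\) be the first node of \(b\) such that either \(\beta\) is the last node, or the next extender on \(b\) has critical point greater than \(\lambda_{M_\beta}\). Put \(S=M_\beta\) and \(\kappa=\lambda_S\). Each extender used on \(b\) before \(\beta\) has critical point at most the current image of \(\lambda\), so its generators lie below the next image of \(\lambda\). Hence \(S\) is \(\lambda\)-generated over \(R\), and \(\ell(E_\gamma)\leq\kappa\) for all \(\gamma<\beta\).

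        If \(\beta\) is the last node, we are done. Otherwise let \(\rho\) be the critical point of the next extender on \(b\). Then \(\rho\) is inaccessible in \(S\) and \(\kappa<\rho<\ell(E_\beta)\). We will show that
        \begin{equation}\label{eq:above}
            \crit(E_\gamma)>\kappa\quad\text{for all }\gamma\geq\beta
        \end{equation}
        Granting this, the remainder of \(\mathcal T\) is a normal tree on \(S\), and it is by \(\Sigma_S\) by (H2). So \(\pi_{S,W}\) is the identity on \(\kappa+1\), and \(\sigma_S=\sigma_W\).

        We need an observation. Suppose \(\iota\) is a limit cardinal of \(M_\gamma\) with \(\crit(E_\gamma)<\iota<\lh(E_\gamma)\), and one of the following holds:
        \begin{enumerate}[(a)]
            \item \(E_\gamma\) is not the top extender of \(M_\gamma\).
            \item The branch to \(\gamma\) drops in model, and the last such drop is to a proper initial segment, of height above \(\iota\), of a model in which \(\iota\) is a cardinal.
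        \end{enumerate}
        Then \(\crit(E_\gamma)\) is strong in \(M_\gamma|\iota\). Indeed, the restrictions of \(E_\gamma\) to cardinals below \(\iota\) are coded by bounded subsets of \(\iota\) that are \(\Sigma_1\) over \(M_\gamma|\lh(E_\gamma)\). In case (a), these sets belong to \(M_\gamma\). In case (b), the segment to which we drop has projectum at least \(\iota\), so \(\rho_1(M_\gamma)\geq\iota\), and again they belong to \(M_\gamma\). By acceptability they lie in \(M_\gamma|\iota\), and by coherence they witness strongness there.

        Now assume \eqref{eq:above} fails, and let \(\eta\geq\beta\) be least such that \(\zeta=\crit(E_\eta)\) is at most \(\kappa\). The branch to \(\eta\) passes through \(\beta\). Since \(S\) is passive, either (a) or (b) holds for \(\gamma=\eta\) and \(\iota=\rho\). So \(\zeta\) is strong in \(M_\eta|\rho=S|\rho\). As \(\kappa\) is singular in \(S\), it follows that \(\zeta<\kappa\) and \(\zeta\) is strong in \(S|\kappa\).

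        Consider the first node of \(b\) above \(\eta\). The extender producing it is applied to a model with index in \([\beta,\eta]\), so its critical point lies strictly between \(\kappa\) and \(\ell(E_\eta)\). In particular it is not \(E_\eta\). We may therefore let \(\eta'>\eta\) be least such that
        \[\zeta<\crit(E_{\eta'})<\ell(E_\eta)\]

        We claim that (a) or (b) holds for \(\gamma=\eta'\) and \(\iota=\ell(E_\eta)\). Suppose \(E_{\eta'}\) is the top extender of \(M_{\eta'}\). Let \(\gamma'+1\) be the first node above \(\eta\) on the branch to \(\eta'\). Then \(\eta\leq\gamma'<\eta'\) and \(\crit(E_{\gamma'})<\ell(E_\eta)\). The minimality of \(\eta'\) gives \(\crit(E_{\gamma'})\leq\zeta\). So the range of the ultrapower embedding into \(M_{\gamma'+1}\) misses the interval \((\zeta,\ell(E_\eta))\), and all later embeddings on the branch have critical point at least \(\ell(E_\eta)\).

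        If the branch did not drop in model after \(\gamma'+1\), then \(\crit(E_{\eta'})\) would be the image of the critical point of a top extender under the composition of these embeddings. This is impossible, since \(\crit(E_{\eta'})\) lies in the missed interval. So the last drop is from a model with index greater than \(\eta\). In such a model \(\ell(E_\eta)\) is a cardinal, so (b) holds.

        Thus \(\crit(E_{\eta'})\) is strong in \(M_{\eta'}|\ell(E_\eta)=M_\eta|\ell(E_\eta)\). This structure is the image of \(S|\zeta\) under the ultrapower embedding of \(E_\eta\). Since \(\crit(E_{\eta'})>\zeta\), reflection shows that \(\zeta\) is a limit of strong cardinals of \(S|\zeta\). These are strong in \(S|\kappa\), because \(\zeta\) is. So \(S|\kappa\) has an inaccessible limit of strong cardinals, a contradiction.
    \end{proof}
\end{lma}

\begin{cor}\label{cor:generated}
    For \(\mu\)-almost all \(\sigma\), there is some \(S\in\mathcal I\) that is \(\lambda\)-generated over \(P\) and has \(\sigma_S=\sigma\).
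    \begin{proof}
        Otherwise there are a surjection \(\psi:\R\to\lambda\) and a function \(f:\R^{<\omega}\to\R\) such that the conclusion fails for \(\psi[a]\) whenever \(a\) is countable and closed under \(f\).

        By (H1), given \(R\in\mathcal I\) and a countable subset of \(\lambda\), some normal iterate \(W\) of \(R\) has that set contained in \(\sigma_W\). So by Lemma \ref{lma:split} and \(\DC\), we can choose increasing countable \(f\)-closed sets \(a_n\), and iterates \(S_n\) with \(S_0=P\), such that \(S_{n+1}\) is \(\lambda\)-generated over \(S_n\) and
        \[\sigma_{S_n}\subseteq\psi[a_n]\subseteq\sigma_{S_{n+1}}\]
        The direct limit \(S\) of the \(S_n\) is \(\lambda\)-generated over \(P\), and \(\sigma_S=\psi[\bigcup_na_n]\). This is a contradiction.
    \end{proof}
\end{cor}

\subsection{Terms for sets of countable sequences}\label{sec:terms}
Fix \(\rho<\xi\) and an \(\OD\) set \(A\subseteq\rho^\omega\). Such a set has an \(\infty\)-Borel code in \(\HOD\). (See \cite[Theorem 12.11]{BLS2}, as used in \cite[Corollary 3.32]{GS}; for these codes in general, see \cite{IT}.) That is, \(A\) is defined by a formula \(c\in\HOD\) built from atomic formulas \(w(n)=\alpha\) by negations and well-ordered disjunctions.

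We may assume \(c\in H\). To see this, keep in each disjunction only those disjuncts that are the first true one for some \(w\in\rho^\omega\). The surviving subformulas are a surjective image of \(\R\), so there are fewer than \(\Theta\) of them.

Choose a cutpoint Woodin cardinal \(\eta>\xi\) of \(H\) with \(c\in H|\eta\). Let \(\delta_0<\delta_1<\cdots\) be Woodin cardinals of \(H\) above \(\eta\). Call a hod pair \((P,\Sigma)\) \textit{adequate for \(A\)} if its direct limit is \(H|\theta\), for a successor member \(\theta\) of the Solovay sequence, and \(\ran(\pi_{P,\infty})\) contains \(\rho\), \(c\), \(\eta\), and all the \(\delta_k\). Adequate pairs exist because \(\Theta\) is regular, and their iterates are adequate.

\begin{lma}\label{lma:term}
    Suppose \((P,\Sigma)\) is adequate for \(A\) and \(\mathbb Q\in P|\eta_P\) is a partial order. Then there is a \(\mathbb Q\)-name \(\dot A\in P\) such that for all \(R\in\mathcal I\) and all \(R\)-generic \(G\subseteq\pi_{P,R}(\mathbb Q)\),
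    \[\pi_{P,R}(\dot A)^G=\{w\in(\rho_R)^\omega\cap R[G]:\pi_{R,\infty}\circ w\in A\}\]
    \begin{proof}
        Let \(\mathfrak A_R=(\HC,\in,\Sigma_{R|\eta_R})\). We first find a formula \(\chi_A\) such that for all \(R\in\mathcal I\) and \(w\in(\rho_R)^\omega\),
        \begin{equation}\label{eq:projective}
            \pi_{R,\infty}\circ w\in A\iff\mathfrak A_R\vDash\chi_A(R|\eta_R,c_R,w)
        \end{equation}
        Since \(\eta\) is a regular cutpoint of \(H\), the direct limit of the iterates of \((R|\eta_R,\Sigma_{R|\eta_R})\) is \(H|\eta\), and the direct limit map is the restriction of \(\pi_{R,\infty}\). So each element of \(H|\eta\) is named by a countable iteration of \(R|\eta_R\) together with an element of its last model. Membership and the order of constructibility, as relations on these names, are definable over \(\mathfrak A_R\) uniformly in \(R\).

        By the Moschovakis coding lemma, every subset of \(H|\eta\) is named by a set that is \(\boldsymbol\Sigma^1_1\) in the resulting prewellorder. Hence quantifiers over subsets of \(H|\eta\) are uniformly expressible in \(\mathfrak A_R\). Let \(\chi_A\) say that some assignment of truth values to the subformulas of \(c\) makes \(c\) true, respects the connectives, and evaluates atomic formulas according to \(\pi_{R,\infty}\circ w\). This gives \eqref{eq:projective}.

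        Next we claim that for each formula \(\chi\) and each \(k<\omega\), there is a name \(\tau_{\chi,k}\in P\) such that for all \(R\in\mathcal I\) and all \(R\)-generic \(G\subseteq\Col(\omega,(\delta_k)_R)\),
        \[\pi_{P,R}(\tau_{\chi,k})^G=\{a\in\HC^{R[G]}:\mathfrak A_R\vDash\chi(a)\}\]
        The proof is by induction on \(\chi\), for all \(k\) at once. The atomic case is (H4), and the connectives are immediate. For \(\exists z\,\chi\), identify the product of the collapses of \(\delta_k\) and \(\delta_{k+1}\) with the second collapse. Let \(\tau_{\exists z\chi,k}\) name the set of \(a\) such that some condition in the second collapse forces \(\exists z\ (a,z)\in\tau_{\chi,k+1}\).

        If \(a\) is in this set as computed in \(R[G]\), then a generic filter through such a condition provides a true witness. Conversely, suppose \(\mathfrak A_R\vDash\chi(a,z)\). Iterate \(R\) between \((\delta_k)_R\) and \((\delta_{k+1})_R\) to obtain \(R'\) such that a real coding \(z\) is generic over \(R'[G]\) for the extender algebra at \((\delta_{k+1})_{R'}\). By (H2), \(\mathfrak A_{R'}=\mathfrak A_R\). So by the induction hypothesis, \(a\) belongs to the set as computed in \(R'[G]\). The iteration map lifts to an elementary embedding from \(R[G]\) to \(R'[G]\) fixing \(a\), so the same is true in \(R[G]\). This proves the claim.

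        Finally, identify \(\mathbb Q\times\Col(\omega,(\delta_0)_P)\) with its second factor up to forcing equivalence. Let \(\dot A\) name the set of \(w\in(\rho_P)^\omega\) such that some condition in the second factor forces \((P|\eta_P,c_P,w)\in\tau_{\chi_A,0}\). The claim and \eqref{eq:projective} show that \(\dot A\) works.
    \end{proof}
\end{lma}

\begin{proof}[Proof of Theorem \ref{thm:unif}]
    Fix \(s\in I_\xi\) such that \(B\) is \(\OD_s\), and a cardinal \(\rho<\xi\) of \(H\) above \(\lambda\) and \(\sup(s)\). Write \(\langle g,s,y\rangle\) for the element of \(\rho^\omega\) that interleaves the three sequences. Treating \(s\) as a variable in the definition of \(B\), we get an \(\OD\) set \(A\subseteq\rho^\omega\) such that for all \(g\in\lambda^\omega\) and \(y\in\R\),
    \[(g,y)\in B\iff\langle g,s,y\rangle\in A\]
    By (M2), fix Woodin cardinals \(\nu^0<\nu^1<\nu\) of \(H\) in the interval \((\rho,\xi)\). Choose \((P,\Sigma)\) adequate for \(A\) so that \(\ran(\pi_{P,\infty})\) contains \(\lambda\), \(\nu^0\), \(\nu^1\), \(\nu\), and all the values of \(s\). Let \(\dot A\) be given by Lemma \ref{lma:term} for
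    \[\mathbb Q=\Col(\omega,\nu^0_P)\times\Col(\omega,\nu^1_P)\]

    The set \(T=\ran(\pi_{P,\infty})\cap H|\nu\) is countable, and \(\nu<\xi\). So there is some \(t\in I_\xi\) from which \(s\) and an enumeration of \(T\) are ordinal definable. Let \(F(g)\) be the least real \(y\) in the canonical well-order of \(\HOD_{g,t}\) such that \((g,y)\in B\). If there is no such real, let \(F(g)\) be the zero sequence. Then \(F\) is \(\OD_t\), so \(F\in N\).

    By Corollary \ref{cor:generated}, it suffices to prove the following. If \(S\) is \(\lambda\)-generated over \(P\) and \(g\in\dom(B)\) has range \(\sigma_S\), then \(\HOD_{g,t}\) contains a real \(y\) with \((g,y)\in B\).

    Since \(S\) is \(\lambda\)-generated over \(P\) and \(\nu\) is inaccessible in \(H\),
    \[\ran(\pi_{S,\infty})\cap H|\nu=\{f(a):f\in T\text{ is a function and }a\in[\sigma_S]^{<\omega}\cap\dom(f)\}\]
    This set belongs to \(\HOD_{g,t}\) and is countable there. Hence so is its transitive collapse \(S|\nu_S\). Moreover, \(\HOD_{g,t}\) contains the sequences
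    \[\bar g=\pi_{S,\infty}^{-1}\circ g,\qquad\bar s=\pi_{S,\infty}^{-1}\circ s\]
    By Lemma \ref{lma:strategy}, \(\Sigma_{S|\nu_S}\) is \(\OD_{g,t}\). The \(\omega_1\) of \(\HOD_{g,t}\) is countable in \(V\), so this strategy restricts to an \((\omega_1+1)\)-iteration strategy in \(\HOD_{g,t}\).

    Inside \(\HOD_{g,t}\), carry out Woodin's genericity iteration of \(S|\nu_S\) between \(\rho_S\) and \(\nu^0_S\), for a real coding \(\bar g\) and \(\bar s\). This iteration is countable in \(\HOD_{g,t}\). Viewed as an iteration of \(S\), it produces \(R\in\mathcal I\) such that \(R|\nu_R\) is countable in \(\HOD_{g,t}\). Its critical points are above \(\rho_S\), so
    \[\pi_{R,\infty}\circ\bar g=g,\qquad\pi_{R,\infty}\circ\bar s=s\]
    In \(\HOD_{g,t}\), choose \(G_0\subseteq\Col(\omega,\nu^0_R)\) generic over \(R|\nu_R\) with \(\bar g,\bar s\in(R|\nu_R)[G_0]\). Then \(G_0\) is also \(R\)-generic.

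    We claim that over \(R[G_0]\), some \(p\in\Col(\omega,\nu^1_R)\) forces that there is a real \(y\) with \(\langle\bar g,\bar s,y\rangle\in\pi_{P,R}(\dot A)\). In \(V\), take any \(y\) with \((g,y)\in B\). Iterate \(R\) between \(\nu^0_R\) and \(\nu^1_R\) to obtain \(R'\) such that \(y\) lies in a \(\Col(\omega,\nu^1_{R'})\)-generic extension of \(R'[G_0]\). We have
    \[\pi_{R',\infty}\circ\langle\bar g,\bar s,y\rangle=\langle g,s,y\rangle\in A\]
    so by Lemma \ref{lma:term}, the claim holds with \(R'\) in place of \(R\). The iteration map lifts to an elementary embedding from \(R[G_0]\) to \(R'[G_0]\) that fixes \(\bar g\) and \(\bar s\). The claim follows.

    In \(\HOD_{g,t}\), choose \(G_1\subseteq\Col(\omega,\nu^1_R)\) containing \(p\) and generic over \((R|\nu_R)[G_0]\). Then \(G_1\) is generic over \(R[G_0]\). By Lemma \ref{lma:term}, some real \(y\in R[G_0,G_1]\) satisfies \((g,y)\in B\). Every real of \(R[G_0,G_1]\) belongs to \((R|\nu_R)[G_0,G_1]\), so \(y\in\HOD_{g,t}\).
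\end{proof}

\section{Consequences for the minimal Nairian model}
In this section, cardinal arithmetic and the sets \(V_\alpha\) are computed in \(N\) unless we say otherwise. Note that \(N\) contains every countable bounded subset of \(\xi\), so it agrees with \(V\) about which ordinals below \(\xi\) have countable cofinality. A set of ordinals is an \textit{\(\omega\)-club} in \(\delta\) if it is unbounded in \(\delta\) and contains the suprema below \(\delta\) of its increasing \(\omega\)-sequences.

We begin by listing what is already known.
\begin{thm}[Blue--Larson--Sargsyan, Goldberg--Sargsyan]\label{thm:known}
    In \(N\), let \(\alpha\) be infinite and let \(\lambda_\alpha=\sup_{\beta<\alpha}\Theta(V_\beta)\).
    \begin{enumerate}[(1)]
        \item \(\Theta(V_\alpha)\) is measurable and equals \(\aleph(V_{\alpha+1})\).
        \item If \(\alpha>\omega\) is a limit ordinal, then \(\lambda_\alpha\) is a singular limit of strong cardinals of \(\mathcal H\), and \(\Theta(V_\alpha)=\lambda_\alpha^+\).
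        \item If \(\cf(\alpha)\neq\omega\), then \(\Theta(V_{\alpha+1})=\Theta(V_\alpha)^+\).
        \item If \(\alpha>\omega\) and \(\cf(\alpha)=\omega\), then \(V_{\alpha+1}\) and \(\lambda_\alpha^\omega\) are surjective images of each other.\qed
    \end{enumerate}
\end{thm}
Part (1) is \cite[Theorem 3.27 and Corollary 3.32]{GS}. Part (2) is in \cite[Proposition 3.26 and the proof of Theorem 3.27]{GS}. Part (3) is \cite[Theorem 10.23]{BLS1}, and (4) is in \cite[Lemma 3.25 and its proof]{GS}.

\begin{thm}[Steel, Woodin]\label{thm:SW}
    Assume \(\AD^+\). The \(\omega\)-club filter on any uncountable regular \(\rho<\Theta\) is a normal measure.\qed
\end{thm}
See \cite[Theorem 8.27]{SteelOutline} for \(L(\R)\) and \cite[Theorem 2.18]{SteelOD} for \(\AD^+\). It follows that every function on \(\rho\) is constant or injective on an \(\omega\)-club: apply normality to the map sending each ordinal to the least ordinal with the same value.

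\textit{From now on, we fix \(\alpha>\omega\) of countable cofinality and let \(\lambda=\lambda_\alpha\).} By Theorem \ref{thm:known}(2), the results of Section \ref{sec:unif} apply to \(\lambda\).

\subsection{Generic enumerations}
For countable \(\sigma\subseteq\lambda\), give \(\sigma^\omega\) the product of the discrete topologies. For \(p\in\sigma^{<\omega}\), let \([p]_\sigma\) be the basic open set of extensions of \(p\).
\begin{defn}
    A property holds for \textit{almost every \(g\)} if for \(\mu\)-almost all \(\sigma\), it holds for comeager many \(g\in\sigma^\omega\).
\end{defn}
This defines a countably complete \(\OD\) filter on \(\lambda^\omega\). Comeager many \(g\in\sigma^\omega\) have range \(\sigma\). In particular, any given countable subset of \(\lambda\) is contained in the range of almost every \(g\).

Under \(\AD\), all subsets of \(\sigma^\omega\) have the Baire property, and well-ordered unions of meager sets are meager. So if \(h:\sigma^\omega\to\Ord\), then comeager many \(g\) extend some \(p\) such that \(h\) takes the value \(h(g)\) on a comeager subset of \([p]_\sigma\).

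For \(\tau\subseteq\lambda^{<\omega}\times\omega\times\omega\) and \(g\in\lambda^\omega\), let
\[\tau(g)=\{(n,m):\exists k\ (g\restriction k,n,m)\in\tau\}\]
if this is an element of \(\R\), and let \(\tau(g)\) be the zero sequence otherwise. In \(N\) we have \(|P(\lambda)|\leq^*|V_{\alpha+1}|\leq^*|\lambda^\omega|\). So we can fix a listing \(\langle\tau_u:u\in\lambda^\omega\rangle\in N\) of all such sets \(\tau\) that belong to \(N\).

\begin{lma}\label{lma:names}
    If \(B\subseteq\lambda^\omega\times\R\) belongs to \(N\) and almost every \(g\) is in \(\dom(B)\), then there is some \(u\in\lambda^\omega\) such that \((g,\tau_u(g))\in B\) for almost every \(g\).
    \begin{proof}
        Let \(F\) be given by Theorem \ref{thm:unif}. Put \((p,n,m)\in\tau\) if for \(\mu\)-almost all \(\sigma\), we have \(F(g)(n)=m\) for comeager many \(g\in[p]_\sigma\). Then \(\tau\in N\). By the normality of \(\mu\), almost every \(\sigma\) satisfies the following for all \(p\in\sigma^{<\omega}\) and \(n,m<\omega\):
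        \[(p,n,m)\in\tau\iff F(g)(n)=m\text{ for comeager many }g\in[p]_\sigma\]
        For such \(\sigma\), the Baire property implies that \(\tau(g)=F(g)\) for comeager many \(g\in\sigma^\omega\).
    \end{proof}
\end{lma}

Suppose \(\varphi:\lambda^\omega\to\gamma\) is a surjection in \(N\). Each \(g\in\lambda^\omega\) induces a prewellorder of \(\R\), namely
\[x\leq_gx'\iff\varphi(g\circ x)\leq\varphi(g\circ x')\]
Let \(\langle U_{g,z}:z\in\R\rangle\) be the standard parametrization of the subsets of \(\R\times\R\) that are \(\boldsymbol\Sigma^1_1\) in \(\leq_g\) and its complement. Define
\[D_\varphi(g,z)=\{(\varphi(g\circ x),g\circ y):(x,y)\in U_{g,z}\}\]
The function \(D_\varphi\) belongs to \(N\). The Moschovakis coding lemma \cite[7D.5]{Moschovakis}, applied in \(V\) to \(\leq_g\), says the following.
\begin{lma}\label{lma:local}
    If \(\ran(g)=\sigma\) and \(Q\subseteq\varphi[\sigma^\omega]\times\sigma^\omega\), then there is a real \(z\) such that \(D_\varphi(g,z)\subseteq Q\) and \(\dom(D_\varphi(g,z))=\dom(Q)\).\qed
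\end{lma}

\subsection{Measurable cardinals}
\begin{thm}\label{thm:club}
    In \(N\), if \(\delta\) is regular and \(\lambda<\delta<\Theta(\lambda^\omega)\), then the \(\omega\)-club filter on \(\delta\) is a normal measure.
    \begin{proof}
        Fix \(f:\delta\to\Ord\) in \(N\). The main task is to find an \(\omega\)-club in \(N\) on which \(f\) is constant or injective. Fix a surjection \(\varphi:\lambda^\omega\to\delta\) in \(N\), and write \(Z_\sigma=\varphi[\sigma^\omega]\).

        Consider the functions \(d:P_{\omega_1}(\lambda)\to\delta+1\) in \(N\) such that for each \(\beta<\delta\), \(d(\sigma)>\beta\) for \(\mu\)-almost all \(\sigma\). The constant function with value \(\delta\) is one of them. By \(\DC\), we can fix such a \(d\) that is minimal modulo \(\mu\). Each \(\beta<\delta\) belongs to \(Z_\sigma\cap d(\sigma)\) for almost all \(\sigma\). So minimality gives
        \begin{equation}\label{eq:cofinal}
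            d(\sigma)=\sup(Z_\sigma\cap d(\sigma))\quad\text{for \(\mu\)-almost all }\sigma
        \end{equation}
        In particular, \(d(\sigma)\) is almost always a limit ordinal.

        \medskip\noindent\textbf{Claim 1.} \textit{Suppose \(h:\lambda^\omega\to\Ord\) is in \(N\) and \(h(g)<d(\ran(g))\) for almost every \(g\). Then there is some \(\beta<\delta\) such that \(h(g)\leq\beta\) for almost every \(g\).}

        For \(p\in\lambda^{<\omega}\), let \(h_p(\sigma)\) be the value of \(h\) on a comeager subset of \([p]_\sigma\), provided that \(p\in\sigma^{<\omega}\) and there is such a value. Otherwise let \(h_p(\sigma)=0\). Then \(h_p<d\) modulo \(\mu\). By the minimality of \(d\), there is a least \(\beta_p<\delta\) such that \(h_p(\sigma)\leq\beta_p\) almost everywhere.

        The sequence of the \(\beta_p\) is in \(N\), where \(\delta>\lambda\) is regular. So \(\beta=\sup_p\beta_p\) is less than \(\delta\). By normality, almost every \(\sigma\) satisfies \(h_p(\sigma)\leq\beta\) for all \(p\in\sigma^{<\omega}\). For such \(\sigma\), comeager many \(g\in\sigma^\omega\) have \(h(g)\leq\beta\). This proves Claim 1.

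        \medskip
        For a set of ordinals \(Y\), let \(\Lim(Y)\) be the set of ordinals below \(\sup(Y)\) that are suprema of strictly increasing \(\omega\)-sequences from \(Y\).

        \medskip\noindent\textbf{Claim 2.} \textit{For almost all \(\sigma\), there is a set \(Y\subseteq Z_\sigma\cap d(\sigma)\), cofinal in \(d(\sigma)\), such that \(f\) is constant or injective on \(\Lim(Y)\).}

        Work in \(V\), with \(\sigma\) as in \eqref{eq:cofinal} and \(d(\sigma)>0\). Let \(\rho=\cf(d(\sigma))\). If \(\rho=\omega\), take \(Y\) of order type \(\omega\), so that \(\Lim(Y)\) is empty. Otherwise, fix a continuous increasing cofinal map \(e:\rho\to d(\sigma)\). By Theorem \ref{thm:SW}, \(f\circ e\) is constant or injective on an \(\omega\)-club \(E\subseteq\rho\). Let
        \[Y=\{\min(Z_\sigma\setminus e(i)):i\in E\}\]
        Suppose the ordinals \(y_n=\min(Z_\sigma\setminus e(i_n))\), with \(i_n\in E\), are strictly increasing. Then \(e(i_n)\leq y_n<e(i_{n+1})\), so \(\sup_ny_n=e(\sup_ni_n)\). Hence \(\Lim(Y)\subseteq e[E]\). This proves Claim 2.

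        \medskip
        Let \(B\) be the set of pairs \((g,z)\) such that \(\dom(D_\varphi(g,z))\) is as in Claim 2 for \(\sigma=\ran(g)\). Then \(B\in N\). By Lemma \ref{lma:local}, applied to \(Y\times\sigma^\omega\), almost every \(g\) is in \(\dom(B)\). So Lemma \ref{lma:names} provides an assignment \(g\mapsto Y_g\) in \(N\) such that for almost every \(g\), the set \(Y_g\) is as in Claim 2 for \(\ran(g)\).

        For \(\beta<\delta\), apply Claim 1 to the function \(g\mapsto\min(Y_g\setminus(\beta+1))\). We obtain a least \(\beta^*<\delta\) such that \(Y_g\) meets \((\beta,\beta^*]\) for almost every \(g\). The map \(\beta\mapsto\beta^*\) belongs to \(N\). Let \(C\) be the set of its closure points of cofinality \(\omega\). Then \(C\in N\) is an \(\omega\)-club in \(\delta\).

        By countable completeness, each \(\beta\in C\) belongs to \(\Lim(Y_g)\) for almost every \(g\). Therefore any four points of \(C\) lie in a single set \(\Lim(Y_g)\) on which \(f\) is constant or injective. It follows that \(f\) is constant or injective on \(C\).

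        We finish the proof in \(N\). Taking \(f\) to be two-valued shows that the \(\omega\)-club filter is an ultrafilter. Next suppose \(\langle A_i:i<\delta\rangle\) is a sequence of sets in the filter. Let \(f(\beta)\) be the least \(i<\beta\) with \(\beta\notin A_i\), or \(\delta\) if there is none. Take an \(\omega\)-club \(C\) on which \(f\) is constant or injective.

        If \(f\) is injective on \(C\), then unboundedly many \(\beta\in C\) are closed under the inverse of \(f\restriction C\). Any such \(\beta\) has \(f(\beta)=\delta\), contradicting injectivity. So \(f\) is constant on \(C\). Its value is not any \(i<\delta\), because \(C\) meets \(A_i\). Hence \(C\) is contained in the diagonal intersection of the \(A_i\). The filter is therefore normal, and since it contains the tails of \(\delta\), it is \(\delta\)-complete.
    \end{proof}
\end{thm}

\begin{thm}\label{thm:main}
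    In \(N\), every uncountable regular cardinal is measurable.
    \begin{proof}
        Let \(\delta\) be such a cardinal, and let \(\beta\) be the least infinite ordinal with \(\delta\leq\Theta(V_\beta)\). By Theorem \ref{thm:known}(1), we may assume the inequality is strict. Then \(\beta\neq\omega\), since \(\Theta(V_\omega)=\omega_1\). Nor is \(\beta\) a larger limit ordinal, for then Theorem \ref{thm:known}(2) would force \(\delta\) to be the singular cardinal \(\lambda_\beta\).

        So \(\beta=\beta'+1\) and \(\Theta(V_{\beta'})<\delta<\Theta(V_{\beta'+1})\). By Theorem \ref{thm:known}(3), \(\cf(\beta')=\omega\). If \(\beta'=\omega\), then \(\delta<\Theta^N\). In this case \(N\) contains every subset of \(\delta\), by the coding lemma, and Theorem \ref{thm:SW} applies. If \(\beta'>\omega\), then Theorem \ref{thm:known}(2) and (4) give \(\lambda_{\beta'}<\delta<\Theta(\lambda_{\beta'}^\omega)\), and Theorem \ref{thm:club} applies.
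    \end{proof}
\end{thm}

\begin{cor}\label{cor:consistency}
    Relative to a Woodin limit of Woodin cardinals, it is consistent with \(\ZF+\DC+\AD\) that the uncountable regular cardinals form a proper class and are all measurable.
    \begin{proof}
        Our standing hypotheses are consistent relative to a Woodin limit of Woodin cardinals \cite{BLS1,BLS2,MS}. The model \(N\) satisfies \(\ZF+\DC+\AD\). Now apply Theorems \ref{thm:known}(1) and \ref{thm:main}.
    \end{proof}
\end{cor}

\subsection{The size of \texorpdfstring{\(\Theta(\lambda^\omega)\)}{Theta(lambda\^{}omega)}}
The next lemma is a coding lemma for \(\lambda^\omega\). It replaces a single choice set with a family of partial choice sets, indexed by almost every \(g\).

\begin{lma}\label{lma:coding}
    In \(N\), suppose \(0<\gamma<\Theta(\lambda^\omega)\). There is a family \(\langle D_u(g):u,g\in\lambda^\omega\rangle\) of subsets of \(\gamma\times\lambda^\omega\) such that for every \(Q\subseteq\gamma\times\lambda^\omega\), some \(u\) satisfies:
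    \begin{enumerate}[(1)]
        \item \(D_u(g)\subseteq Q\) for almost every \(g\).
        \item For each \(\beta\in\dom(Q)\), we have \(\beta\in\dom(D_u(g))\) for almost every \(g\).
    \end{enumerate}
    \begin{proof}
        Fix a surjection \(\varphi:\lambda^\omega\to\gamma\), and let \(D_u(g)=D_\varphi(g,\tau_u(g))\). Given \(Q\), set \(Q_\sigma=Q\cap(\varphi[\sigma^\omega]\times\sigma^\omega)\). By Lemmas \ref{lma:local} and \ref{lma:names}, there is some \(u\) such that for almost every \(g\), the set \(D_u(g)\) is contained in \(Q_{\ran(g)}\) and has the same domain. This gives (1).

        For (2), fix \(v,v'\in\lambda^\omega\) with \(\varphi(v)=\beta\) and \((\beta,v')\in Q\). Almost every \(g\) has \(\ran(v)\cup\ran(v')\subseteq\ran(g)\), and then \(\beta\in\dom(Q_{\ran(g)})\).
    \end{proof}
\end{lma}

\begin{thm}\label{thm:size}
    In \(N\), \(\Theta(\lambda^\omega)\) is a limit of measurable cardinals, and \(|P(\gamma)|\leq^*|\lambda^\omega|\) for all \(\gamma<\Theta(\lambda^\omega)\).
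    \begin{proof}
        Work in \(N\). Fix \(\gamma\) with \(\lambda\leq\gamma<\Theta(\lambda^\omega)\), and let the sets \(D_u(g)\) be as in Lemma \ref{lma:coding}. Applying that lemma to \(A\times\lambda^\omega\) shows that every \(A\subseteq\gamma\) has the form
        \[\{\beta<\gamma:\beta\in\dom(D_u(g))\text{ for almost every }g\}\]
        for some \(u\in\lambda^\omega\). So \(|P(\gamma)|\leq^*|\lambda^\omega|\).

        We now find a regular cardinal between \(\gamma\) and \(\Theta(\lambda^\omega)\), adapting Moschovakis's argument for the regularity of closure ordinals of inductive definitions. For \(W\subseteq\lambda^\omega\), let
        \[\Phi(W)=\{u\in\lambda^\omega:\ran(D_u(g))\subseteq W\text{ for almost every }g\}\]
        This operator is monotone. Define \(W_\beta=\Phi(W_{<\beta})\), where \(W_{<\beta}=\bigcup_{\beta'<\beta}W_{\beta'}\). Let \(\rho\) be least with \(W_\rho=W_{<\rho}\), and put \(W=W_\rho\), so that \(\Phi(W)=W\). For \(u\in W\), let \(\|u\|\) be the least \(\beta\) with \(u\in W_\beta\). This norm maps \(W\) onto \(\rho\), so \(\rho<\Theta(\lambda^\omega)\). The case \(Q=\emptyset\) of Lemma \ref{lma:coding} shows that \(\rho>0\).

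        Suppose \(f:\gamma\to\rho\), and let
        \[Q=\{(\beta,v)\in\gamma\times W:\|v\|=f(\beta)\}\]
        Then \(\dom(Q)=\gamma\). Take \(u\) as in Lemma \ref{lma:coding}. By (1), \(u\in\Phi(W)=W\). So for almost every \(g\), every element of \(\ran(D_u(g))\) has norm less than \(\|u\|\). Given \(\beta<\gamma\), (1) and (2) provide such a \(g\) together with a pair \((\beta,v)\in D_u(g)\cap Q\). Hence \(f(\beta)=\|v\|<\|u\|<\rho\).

        Thus the range of every function from \(\gamma\) to \(\rho\) lies strictly below some ordinal less than \(\rho\). It follows that \(\gamma<\cf(\rho)<\Theta(\lambda^\omega)\). The regular cardinal \(\cf(\rho)\) is measurable by Theorem \ref{thm:club}.
    \end{proof}
\end{thm}
Since \(\Theta(V_{\alpha+1})=\Theta(\lambda^\omega)\) is regular by Theorem \ref{thm:known}, it is weakly inaccessible in \(N\).

\subsection{The filter extension property}
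Following \cite[Definition 4.5]{GS}, call \(\delta\) an \textit{NT-cardinal} if for some infinite \(\beta\):
\begin{enumerate}[(i)]
    \item \(\delta=\Theta(V_\beta)=\aleph(V_{\beta+1})\).
    \item \(V_{\beta+1}\) is an increasing union of \(\delta\) sets, each a surjective image of \(V_\beta\).
    \item Every transitive set closed under \(V_\beta\)-sequences has an elementary substructure that is closed under \(V_\beta\)-sequences and is a surjective image of \(V_{\beta+1}\).
\end{enumerate}
We use the following case of \cite[Theorem 4.6]{GS}; the other alternative in that theorem is excluded by \(\HPC\). In \(N\), suppose \(\delta\) is an NT-cardinal and \(\Theta(P(\rho))\leq\delta\) whenever \(\rho^+<\delta\). Then \(\delta\)-complete filters on ordinals extend to \(\delta\)-complete ultrafilters.

\begin{thm}\label{thm:filters}
    In \(N\), if \(\beta\) is infinite and \(\delta=\Theta(V_\beta)\), then any \(\delta\)-complete filter on an ordinal is contained in a \(\delta\)-complete ultrafilter.
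    \begin{proof}
        By \cite[Theorem 4.15]{GS}, it remains to treat \(\beta=\alpha+1\) with \(\alpha>\omega\) of countable cofinality. Then \(\delta=\Theta(\lambda^\omega)\). Theorem \ref{thm:size} gives \(\Theta(P(\rho))\leq\delta\) for all \(\rho<\delta\). So it is enough to check (i)--(iii). Clause (i) is Theorem \ref{thm:known}(1).

        For (ii), we construct a Wadge hierarchy on \(P(\lambda^\omega)\). For \(A\subseteq\lambda^\omega\) and \(g\in\lambda^\omega\), let \(A^g=\{x\in\R:g\circ x\in A\}\). The Wadge rank of \(A^g\) depends only on \(A\) and \(\sigma=\ran(g)\); call it \(w_A(\sigma)\). Put \(A'\preceq A\) if \(w_{A'}\leq w_A\) modulo \(\mu\). This is a prewellorder.

        Suppose \(A'\preceq A\). By Wadge's lemma and Lemma \ref{lma:names}, there is some \(u\) such that for almost every \(g\), the real \(\tau_u(g)\) codes a continuous reduction of \((A')^g\) to \(A^g\) or its complement, and indicates which. Then \(A\) and \(u\) determine \((A')^g\) for almost every \(g\). They therefore determine \(A'\), since each \(v\in\lambda^\omega\) has the form \(g\circ x\) for almost every \(g\). So \(\{A':A'\preceq A\}\) is a surjective image of \(\lambda^\omega\). In particular, the length of \(\preceq\) is at most \(\delta\).

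        As \(\delta\) is regular, the prewellorders of \(\lambda^\omega\) coded in any one of these initial segments have lengths bounded below \(\delta\). Using regularity again, the length of \(\preceq\) is exactly \(\delta\). A surjection \(e:\lambda^\omega\to V_{\alpha+1}\) transfers this hierarchy to \(V_{\alpha+2}\), which proves (ii).

        For (iii), let \(M\) be transitive and closed under \(V_{\alpha+1}\)-sequences. We apply the reflection theorem \cite[Theorem 1.3(10)]{BLS2} at \(\lambda\). It provides a transitive set \(W\), closed under \(\lambda^\omega\)-sequences and with \(|W|\leq^*|\delta^\omega|\). It also provides an elementary embedding \(k\) from \(W\) into a limit level of the constructibility hierarchy of \(N\), such that \(k\) is the identity on \(\delta\) and \(M,e\in\ran(k)\).

        Let \(X=\ran(k)\cap M\). Then \(X\preceq M\) and \(|X|\leq^*|\delta^\omega|\leq^*|V_{\alpha+2}|\). Suppose \(f:V_{\alpha+1}\to X\). Then \(k^{-1}\circ f\circ e\in W\). Since \(k\) fixes \(\lambda^\omega\) and each of its elements, \(k\) sends this function to \(f\circ e\). So \(f\in\ran(k)\). Also \(f\in M\), and hence \(f\in X\).
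    \end{proof}
\end{thm}

Minimality enters the uniformization theorem through Lemma \ref{lma:split}. In a larger Nairian model, a normal tree can return to its main branch after using an extender that overlaps \(\lambda\), and our argument gives no information. So the following remains open.
\begin{qst}
    Assuming \(\HPC\), is every uncountable regular cardinal of an arbitrary Nairian model measurable?
\end{qst}
Blue--Larson--Sargsyan conjecture that successor cardinals above \(\Theta\) are regular in Nairian models \cite[Section 1]{BLS1}. In view of Theorems \ref{thm:known} and \ref{thm:size}, for \(N\) this is a question about the intervals studied here. By Theorem \ref{thm:main}, a positive answer would make all of these successor cardinals measurable.
\begin{qst}
    In \(N\), is every successor cardinal between \(\lambda^+\) and \(\Theta(\lambda^\omega)\) regular?
\end{qst}

\end{document}
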